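\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\begin{document}

\begin{center}
A Short Proof of the Cycle Formula for Biased Riffle Shuffles
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper gives a short, self-contained proof of Fulman's generating function for the cycle structure of a biased riffle shuffle. The difficulty in that result lies in the Gessel--Reutenauer bijection between permutations with restricted descents and multisets of primitive necklaces. We observe that the problem is unchanged if each card is recolored by its own color together with that of the next card in its cycle. Repeating this step reduces the problem to shuffles which move every packet as a block, and for these the answer can be read off.
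\end{abstract}

\section{Introduction and Background} \label{intro}

A riffle shuffle cuts a deck into packets and interleaves them, keeping each packet in order. In the biased model of Diaconis, Fill, and Pitman \cite{DFP}, the packet sizes follow a multinomial law with parameters $\vec p=(p_1,\ldots,p_a)$.

Some notation is needed to make this precise. For a vector $\vec r=(r_1,\ldots,r_a)$ of non-negative integers, write $|\vec r|=r_1+\cdots+r_a$ and $\vec p^{\,\vec r}=p_1^{r_1}\cdots p_a^{r_a}$. Cut the cards $1,\ldots,n$, where $n=|\vec r|$, into consecutive packets of sizes $r_1,\ldots,r_a$. Let $D(\vec r)$ be the set of $\pi\in S_n$ which are increasing on each packet. Equivalently, the descent set of $\pi$ is contained in $\{r_1,r_1+r_2,\ldots,n\}$. Such a permutation is determined by the images of the packets, so $D(\vec r)$ has $\binom{n}{r_1,\ldots,r_a}$ elements.

A biased $a$-shuffle of $n$ cards is performed as follows.
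\begin{enumerate}
\item Choose $\vec r$ with probability $\binom{n}{r_1,\ldots,r_a}\vec p^{\,\vec r}$.
\item Choose $\pi$ uniformly from $D(\vec r)$ and output $\pi^{-1}$.
\end{enumerate}
Thus each pair $(\vec r,\pi)$ has probability $\vec p^{\,\vec r}$. Expectation for this shuffle is denoted by $E_{n,a,\vec p}$.

Our subject is the main theorem of Fulman \cite{Fulman} on cycle structure. It is Theorem 3 there and Theorem \ref{cycle} below, and it extends the unbiased case treated by Diaconis, McGrath, and Pitman \cite{DMP}. Fulman deduces it from a bijection (his Theorem 2), for which he quotes Gessel and Reutenauer \cite{GR}. Both statements are proved here in full.

The usual proof of the bijection constructs its inverse. Each bead of a necklace is labeled by the infinite periodic sequence read from it. These sequences are sorted lexicographically, with ties broken consistently; see \cite{AEGR} for a recent description. There are then three things to prove:
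\begin{enumerate}
\item the sort produces an element of $D(\vec r)$;
\item every element of $D(\vec r)$ has primitive necklaces;
\item sorting these necklaces returns the original permutation.
\end{enumerate}
Detailed proofs along these lines are given by Steinhardt \cite{Steinhardt} and Higgins \cite{Higgins}. Kufleitner \cite{Kufleitner} shows that the sort is injective, and the Lyndon factorization theorem then gives surjectivity by counting. Guerder \cite{Guerder} obtains the law of the cycle counts through a bijection which inserts a prescribed cycle into a word.

The proof in Section \ref{recolor} replaces these verifications by one equivalence, Lemma \ref{pair}, and an evident special case. It needs no infinite sequences, tie-breaking rule, or factorization theorem. This is the simplification claimed; the bijection and the formula are not new. Section \ref{cyc} derives the formula. Section \ref{second}, on which nothing else depends, records a second induction.

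\section{Recoloring and Gessel's Bijection} \label{recolor}

This section proves the bijection. Colors may come from any totally ordered set, and pairs are compared first by their first entries and then by their second.

A {\it necklace} is a non-empty cyclic sequence of colored beads, taken up to rotation. It is {\it primitive} if no non-trivial rotation preserves its colors. A {\it colored permutation} $(\kappa,\pi)$ consists of $\pi\in S_n$ and a color $\kappa(i)$ for each card $i$. Its multiset of necklaces is obtained by writing $\pi$ in cycle form and replacing each card by its color. Call $(\kappa,\pi)$ a {\it riffle} if
\begin{equation} \label{riffle}
(\kappa(1),\pi(1))<(\kappa(2),\pi(2))<\cdots<(\kappa(n),\pi(n)).
\end{equation}
This says that the colors weakly increase through the deck and that $\pi$ is increasing on each color. So the riffles with $r_i$ cards of color $i$, for $1\le i\le a$, are just the elements of $D(\vec r)$, with each card colored by the number of its packet.

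Define the {\it recoloring} of $(\kappa,\pi)$ to be $(\kappa',\pi)$, where
\[ \kappa'(i)=\bigl(\kappa(i),\kappa(\pi(i))\bigr). \]
Likewise, recolor a multiset $m$ of necklaces by giving each bead the pair consisting of its own color and that of the next bead. Call the result $m'$. For example, writing pairs without brackets,
\[ m=(A)(A\ B)(A\ B) \qquad\mbox{gives}\qquad m'=(AA)(AB\ BA)(AB\ BA). \]

\begin{lemma} \label{pair}
A colored permutation is a riffle if and only if its recoloring is a riffle.
\end{lemma}

\begin{proof}
Either condition implies that $\kappa$ is weakly increasing. In that case the pairs $(\kappa(\pi(i)),\pi(i))$ are in the same order as the numbers $\pi(i)$. Hence the triples $(\kappa(i),\kappa(\pi(i)),\pi(i))$ increase with $i$ exactly when the pairs $(\kappa(i),\pi(i))$ do.
\end{proof}

\begin{theorem} \label{bij}
Let $m$ be a finite multiset of necklaces. The number of riffles with necklaces $m$ is $1$ if every necklace in $m$ is primitive, and $0$ otherwise.

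In particular, taking necklaces is a bijection from $D(\vec r)$ to the multisets of primitive necklaces with $r_i$ beads of color $i$, and it preserves cycle structure.
\end{theorem}

\begin{proof}
Recoloring is undone by erasing second coordinates. It therefore preserves primitivity and non-primitivity, and it matches the colored permutations having necklaces $m$ bijectively with those having necklaces $m'$. By Lemma \ref{pair} it matches riffles with riffles. So we may replace $m$ by $m'$. This increases the number of colors in use, unless each color $b$ is always followed by the same color $f(b)$. There cannot be more colors than beads, so we may assume that such a function $f$ exists.

Every bead has a predecessor, so $f$ is onto and hence permutes the colors in use. It follows that the number $r_b$ of beads of color $b$ satisfies $r_{f(b)}=r_b$. Each necklace of $m$ winds some number of times around a cycle of $f$, and it is primitive exactly when it winds once.

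In a riffle with necklaces $m$, the coloring $\kappa$ is determined by the numbers $r_b$, and $\pi$ maps the cards of color $b$ increasingly onto those of color $f(b)$. Thus
\begin{equation} \label{block}
\pi(\mbox{$j$th card of color $b$})=\mbox{$j$th card of color $f(b)$}.
\end{equation}
This rule defines exactly one riffle. Since it preserves $j$, its necklaces are the cycles of $f$, each wound once, with the cycle through $b$ occurring $r_b$ times. This multiset equals $m$ exactly when every necklace of $m$ winds once.
\end{proof}

In the example above, with $A<B$, one recoloring suffices. The packets of colors $AA$, $AB$, $BA$ are $\{1\}$, $\{2,3\}$, $\{4,5\}$, and (\ref{block}) gives $\pi=(1)(2\ 4)(3\ 5)$. The multiset $(A)(A\ B\ A\ B)$ leads to the same candidate, and so belongs to no riffle.

\vspace{2ex}
{\bf Remarks}

\begin{enumerate}

\item After $k$ recolorings, the color of a bead records the first $k+1$ colors read from it. Unwinding the proof therefore recovers the sort of \cite{GR}, and the configuration in (\ref{block}) is what Steinhardt \cite{Steinhardt} calls a template. The saving comes from Lemma \ref{pair} being an equivalence. Existence, uniqueness, and primitivity all pass through it together, so each is checked only in the case (\ref{block}).

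\item Passing to pairs is the higher block code of symbolic dynamics \cite{LM}, and refining a coloring until it is stable is Moore's method for minimizing automata \cite{Moore}. B\'edard \cite{Bedard} uses a similar iteration for parabolic subgroups of Weyl groups.

\item In \cite{Fulman} the necklaces are read along $\pi^{-1}$. This reverses each necklace, which does not affect its length, color counts, or primitivity.

\end{enumerate}

\section{Cycle Structure After a Shuffle} \label{cyc}

This section converts Theorem \ref{bij} into generating functions, as in \cite{Fulman}. Let $N_i(\pi)$ be the number of cycles of $\pi$ of length $i$. For $n=|\vec r|\ge1$, put
\[ M(\vec r)=\frac1n\sum_{d\mid r_1,\ldots,r_a}\mu(d)\,\frac{(n/d)!}{(r_1/d)!\cdots(r_a/d)!}. \]

It is classical that $M(\vec r)$ equals the number $L(\vec r)$ of primitive necklaces with $r_i$ beads of color $i$. Indeed, each word is uniquely a power of a primitive word, and a primitive necklace of length $\ell$ can be read as $\ell$ different words. Hence
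\[ \binom{n}{r_1,\ldots,r_a}=\sum_{d\mid r_1,\ldots,r_a}\frac nd\,L(\vec r/d), \]
and M\"obius inversion gives $L=M$.

\begin{cor} \label{gf}
As formal power series,
\[ \sum_{\vec r}\ \sum_{\pi\in D(\vec r)}\vec z^{\,\vec r}\prod_{i\ge1}x_i^{N_i(\pi)}
=\prod_{\vec r\ne0}\left(\frac1{1-\vec z^{\,\vec r}x_{|\vec r|}}\right)^{M(\vec r)}. \]
\end{cor}

\begin{proof}
Give a primitive necklace with color counts $\vec r$ the weight $\vec z^{\,\vec r}x_{|\vec r|}$. By Theorem \ref{bij}, the left side is the sum, over all finite multisets of primitive necklaces, of the product of their weights. Summing over the multiplicity of each necklace gives one geometric series per necklace, which is the right side.
\end{proof}

\begin{theorem} \label{cycle}
For every $a\ge1$ and every probability vector $\vec p$,
\[ \sum_{n=0}^\infty u^n\,E_{n,a,\vec p}\prod_{i\ge1}x_i^{N_i}
=\prod_{i=1}^\infty\ \prod_{\substack{r_1,\ldots,r_a\ge0\\ r_1+\cdots+r_a=i}}
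\left(\frac1{1-p_1^{r_1}\cdots p_a^{r_a}u^ix_i}\right)^{M(r_1,\ldots,r_a)}. \]
\end{theorem}

\begin{proof}
The shuffle chooses the pair $(\vec r,\pi)$ with probability $\vec p^{\,\vec r}$, and its output $\pi^{-1}$ has the same cycle lengths as $\pi$. Now set $z_j=up_j$ in Corollary \ref{gf}.
\end{proof}

\section{A Second Induction} \label{second}

This section proves Theorem \ref{bij} again, by shortening the necklaces. The argument is a little longer, but it never forms even finite approximations to the periodic sequences. It is modeled on Lazard elimination \cite{Reutenauer} and Rauzy induction \cite{Rauzy}. Cards are renumbered in order after each deletion or insertion, and $\pi(i)$ is called the successor of $i$.

\vspace{2ex}
\begin{proof}
Induct on the number of beads, the empty multiset being trivial. Let $c$ be the least color in $m$.

Suppose first that no bead of color $c$ is preceded by another color. Then these beads form whole necklaces. A riffle with necklaces $m$ permutes its $c$-cards increasingly, and so fixes them. Hence there is no riffle if $m$ contains a non-primitive necklace $(c\cdots c)$. Otherwise the necklaces $(c)$ can be deleted without changing the number of riffles, and induction applies.

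Now suppose that $b\,c$ occurs in $m$ for some $b>c$. Replace every occurrence by one bead of a new color $d$, ranked immediately below $b$. The resulting multiset $m^*$ has fewer beads and contains no $b\,c$. The replacement is reversible and respects rotations, so it preserves primitivity and non-primitivity. It remains to match the riffles for $m$ with those for $m^*$.

In a riffle for $m$, the $b$-cards with successors of color $c$ are the lowest $b$-cards, and $\pi^2$ is increasing on them. Give them the color $d$, and delete their successors from the deck and from the cycles. This produces a riffle for $m^*$.

Conversely, take a riffle for $m^*$. Insert a new $c$-card after each $d$-card in its cycle, and change $d$ to $b$. To obtain a riffle, all $c$-cards must be placed first, in the order of their successors. These successors are old cards, so this prescribes exactly one order, and it extends the old order. Only the condition on color $b$ remains to be checked. The former $d$-cards go to $c$-cards in increasing order. The other $b$-cards lie above them and go increasingly to cards of higher colors, since $m^*$ contains no $b\,c$. So the result is a riffle for $m$. The two constructions are mutually inverse because the order was forced.
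\end{proof}

\end{document}
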